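\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\Fi}{F_{\infty}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\lo}{\lambda^{\circ}}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
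\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Kida's formula and positive $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $F$ be a number field with cyclotomic
$\Zp$-extension $\Fi$. Let $V$ be a representation of $G_F$ over a finite
extension $K$ of $\Qp$, nearly ordinary in the weak sense of
Section~\ref{sec:def}. A stable lattice $T\subset V$ gives a discrete module
$A=V/T$ and a Selmer group $\Sel(\Fi,A)$, which we assume to be cotorsion over
the Iwasawa algebra. We say that \emph{Kida's formula holds} for a finite Galois
$p$-extension $L/\Fi$ if $\Sel(L,A)$ is again cotorsion and
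\begin{equation}\label{eq:kida}
\lo(L,V)=[L:\Fi]\cdot\lo(\Fi,V)+\sum_{w'\nmid p}m(L_{w'}/\Fiw,V).
\end{equation}
The local terms are those of Pollack and Weston \cite{PW}. The number $\lo$ is
the $\lambda$-invariant of the Selmer group, adjusted by the dimensions of some
spaces of Galois invariants; the adjustment is zero for abelian varieties with
good ordinary reduction.

The main theorem of \cite{PW} establishes a formula of this kind when the
$\mu$-invariant vanishes. We find the exact hypothesis under which it is true.
What matters is the exponent of the $\mu$-part of the Selmer group, not its
length. Normalize $\ord$ by $\ord p=1$, and set
$$s(V)=\inf\bigl\{\ord a : a\cdot\Sel(\Fi,V'/T')
\text{ is cofinitely generated over }\Zp\bigr\}.$$
Here $K'$ runs over the finite extensions of $K$, $T'$ over the stable lattices
in $V'=V\otimes_K K'$, and $a$ over the non-zero integers of $K'$. Write
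$\varphi(p^n)=p^{n-1}(p-1)$.

\begin{mainthm}\label{mt1}
Assume that $\Sel(\Fi,A)$ is cotorsion, and let $n\geq1$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $s(V)<1/\varphi(p^n)$.
\item[(b)] Kida's formula holds for every Galois extension of $\Fi$ of degree
dividing $p^n$, and for every finite abelian extension of exponent dividing $p^n$.
\item[(c)] Kida's formula holds for every cyclic extension of $\Fi$ of degree
dividing $p^n$ in which the places above $p$ split completely.
\item[(d)] Statement {\rm(c)} holds with the local terms in \eqref{eq:kida}
replaced by some function of $w$ and $L_{w'}/\Fiw$ which vanishes on trivial
extensions.
\end{enumerate}
Under these conditions $\mu(L,A)=[L:\Fi]\cdot\mu(\Fi,A)$ for all $L$ as in
{\rm(b)}.

If $n$ is the least integer for which {\rm(a)} fails, then there are cyclic
extensions $L/\Fi$ of degree $p^n$, split above $p$ and with $\Sel(L,A)$
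cotorsion, for which the right side of \eqref{eq:kida} exceeds the left by an
arbitrarily large amount.
\end{mainthm}

Nothing is assumed about the residual representation, and the extensions in (b)
may be ramified at $p$. Letting $n$ vary, we obtain the following criterion.

\begin{mainthm}\label{mt2}
Assume that $\Sel(\Fi,A)$ is cotorsion. The following are equivalent.
\begin{enumerate}
\item[(a)] Some stable lattice in $V$ has $\mu$-invariant zero.
\item[(b)] Kida's formula holds for $\Fi'/\Fi$ for every finite Galois
$p$-extension $F'/F$.
\item[(c)] For every such $F'$, the group $\Sel(\Fi',A)$ is cotorsion and
$\mu(\Fi',A)=[\Fi':\Fi]\cdot\mu(\Fi,A)$.
\end{enumerate}
\end{mainthm}

Both sides of each threshold occur. For every odd $p$ we construct an elliptic
curve with good ordinary reduction and cotorsion Selmer group for which Kida's
formula fails in degree $p$ (Section~\ref{sec:ell}). Twists of it have
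$s(V)=1/\varphi(p^n)$ for any given $n$, so they satisfy the formula in all
degrees below $p^n$ although every lattice has $\mu>0$
(Section~\ref{sec:sharp}). For a residually irreducible ordinary modular form,
Greenberg's conjecture that $\mu=0$ is equivalent to Kida's formula for the cyclic
$p$-extensions of $\Q$ (Section~\ref{sec:irr}). All of our results concern
Selmer groups; we prove nothing new about the analytic invariants which are also
treated in \cite{PW}.

The original formula, for minus class groups of CM fields, is due to Kida
\cite{Kida}, with a second proof by Iwasawa \cite{Iwasawa}. Hachimori and Matsuno
\cite{HM} proved it for ordinary elliptic curves. Kataoka \cite{Kataoka} removed
the auxiliary hypotheses of \cite{PW} and obtained \eqref{eq:kida} whenever
$\mu(\Fi,A)=0$. Greenberg \cite[Remark 3.2.3]{Greenberg} observed that one lattice
with $\mu=0$ is enough, so the sufficiency of (a) in Theorem~\ref{mt2} is not
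new. Such a lattice need not exist, as Drinen \cite{Drinen} showed. Hachimori and
Sharifi \cite{HS} weakened the hypothesis $\mu=0$ for class groups. Lim
\cite{Lim} asked whether it can be dropped for Selmer groups, and showed that it
can for subfields of suitable pro-$p$ Lie extensions, granting the conjectural
$\mathfrak{M}_H(G)$-property. The theorems above answer his question.

As in \cite{PW}, we compare $V$ with its twists by representations of
$\Gal(L/\Fi)$, and as in \cite{Kataoka} we do so through a perfect complex over
the group ring. Below the threshold a twist moves the differential too little to
change the Iwasawa invariants of its determinant. Most of the work lies in the
converse. For a character of order $p^n$ the change is governed by a determinant
$\det(\beta+D)$, in which $\beta$ is fixed and $D$ is a Bockstein map like those
which define height pairings \cite{Nekovar}. Choosing auxiliary primes by the
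Chebotarev theorem, in the manner of Kolyvagin, we give $D$ a pole of large order
in a prescribed direction. This lowers the $\lambda$-invariant, provided that
$\det(\beta+D)$ really depends on $D$.

That proviso is automatic for absolutely irreducible residual representations.
In general we first choose an extremal lattice, by an argument similar to those
of Langton \cite{Langton} and Hirai \cite{Hirai}. We then go up the cyclotomic
tower, which in effect replaces the scalar parameters of $D$ by matrices, and apply
the theory of non-commutative rank \cite{FR,DM}.

\section{Small exponents}

\subsection{Definitions}\label{sec:def}

Let $\O$ be the ring of integers of $K$, with uniformizer $\pi$ and residue field
$k$. Write $F_m$ for the layer of degree $p^m$ in $\Fi/F$, and put
$\Gamma=\Gal(\Fi/F)$, $\Gamma_m=\Gal(\Fi/F_m)$ and $\Lambda=\O[[\Gamma]]$. We
abbreviate $\dim H^0$ to $h^0$.

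We assume that $V$ is unramified outside a finite set $S$ of places containing
those above $p$ and $\infty$. For each $v\mid p$ we are given a subspace $V_v^+$,
stable under the decomposition group $G_v$, and we require that
\begin{equation}\label{eq:bal}
\sum_{v\mid p}[F_v:\Qp]\dim V_v^+=\sum_{v\mid\infty}h^0(F_v,V).
\end{equation}
The representations of \cite{PW} satisfy this condition, and it persists in
Galois extensions of odd degree. It also holds for $U=\Hom(V,K(1))$, where
$U_v^+$ is the annihilator of $V_v^+$. Lattices are always understood to be
$G_F$-stable.

Let $L/\Fi$ be a finite Galois $p$-extension. For $w\mid p$ let $A_w^+$ be the
image of $V_w^+$ in $A$, and for $w\nmid p$ let $A_w^+=0$. Then
$$\Sel(L,A)=\ker\Bigl(H^1(L,A)\to\prod_w H^1(L_w,A/A_w^+)\Bigr).$$
For large $m$ we have $L=F'\Fi$ with $F'/F_m$ Galois and $F'\cap\Fi=F_m$, so that
the Pontryagin dual $\Sel(L,A)^\vee$ is an $\O[[\Gamma_m]]$-module. If it is
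torsion, $\lambda(L,A)$ denotes its $\O$-rank, and $\mu(L,A)$ denotes $p^{-m}$
times the least value of $\ord$ on the coefficients of its characteristic power
series. Neither depends on $m$ or $F'$. Set
$$\lo(L,V)=\lambda(L,A)-h^0(L,V)-h^0_+(L,U)+\sum_{w\mid p}h^0(L_w,V/V_w^+),$$
where $h^0_+(L,U)$ is the dimension of the space of $G_L$-invariant vectors lying
in $U_w^+$ for all $w\mid p$. This is independent of $T$. Under hypothesis (4) of
\cite{PW} the two global corrections vanish, and the local ones cancel out of
\eqref{eq:kida} when the places above $p$ split completely.

For a place $w'\nmid p$ of $L$ above $w$, set
$$m(L_{w'}/\Fiw,V)=[L_{w'}:\Fiw]\cdot h^0(\Fiw,V)-h^0(L_{w'},V).$$
The field $\Fiw$ has no unramified $p$-extensions, so this vanishes unless $w$
ramifies. If $w$ ramifies, the absolute Galois group of $\Fiw$ is an extension of
$\Zp$ by a group of order prime to $p$. Invariants and coinvariants then have
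equal dimension, and one recovers the definition of \cite[Section 2.1]{PW}.

\subsection{Selmer complexes}\label{sec:cx}

Let $\Sigma\supseteq S$ be finite, and let $G_\Sigma$ be the Galois group of the
maximal extension of $F$ unramified outside $\Sigma$. A \emph{filtered module} is
a finitely generated $\O$-module $N$ with a continuous action of $G_\Sigma$ and
$G_v$-stable submodules $N_v^+$ for $v\mid p$. Submodules, quotients and lattices
in $U$ are given the induced filtrations. Let $\kappa:G_F\to\Gamma$ be the
inverse of the projection, put $N_\Lambda=N\otimes_\O\Lambda(\kappa)$, and define
$$C_\Sigma(N)=\Cone\Bigl(R\Gamma(G_\Sigma,N_\Lambda)\to
\bigoplus_{v\mid p}R\Gamma\bigl(G_v,(N/N_v^+)_\Lambda\bigr)\Bigr)[-1].$$
We refer to \cite{Nekovar} for these complexes, for compactly supported
cohomology $H_c^i$, and for duality. By Shapiro's lemma, replacing $F$ by $F_m$
only restricts the scalars of $C_\Sigma(N)$ to $\O[[\Gamma_m]]$.

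Let $R$ be the localization of $\Lambda$ at $(\pi)$. Its residue field $\KK$ is
the fraction field of $k[[\Gamma]]$, a local field with valuation $\val$. If
$f=\pi^au$ with $u\in R^\times$, then the Iwasawa invariants of $f$ are
$\mu(f)=\ord\pi^a$ and $\lambda(f)=\val(u\bmod\pi)$. Put
$$H^i(N)=H^i(C_\Sigma(N))\otimes_\Lambda R.$$
No finite place splits completely in $\Fi$. Hence $H^i(G_v,N_\Lambda)\otimes R=0$
for finite $v$, unless $i=1$ and $v\mid p$. It follows that $H^i(N)$ is independent
of $\Sigma$ and vanishes for $i\neq1,2$. We shall use three further properties.
\begin{enumerate}
\item[(H1)] $H^1(N)$ embeds in $H^1(G_\Sigma,N_\Lambda)\otimes R$. It is
torsion-free if $N$ is, because $H^0(G_\Sigma,(N/\pi)_\Lambda)=0$.
\item[(H2)] $H^2(N)$ is a quotient of $H_c^2(G_\Sigma,N_\Lambda)\otimes R$. Since
$H^3_c\otimes R$ vanishes, a surjection $N\to N'$ sending each $N_v^+$ into
$N_v'^{+}$ is surjective on $H^2$.
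\item[(H3)] If $\pi N=0$, then the Euler characteristic formulas give
$$\dim_\KK H^1(N)-\dim_\KK H^2(N)=
\sum_{v\mid p}[F_v:\Qp]\dim_k N_v^+-\sum_{v\mid\infty}h^0(F_v,N).$$
\end{enumerate}

Let $B=\Hom(T,\O(1))$, a lattice in $U$. By \cite[Section 3.2]{Kataoka}, the
complex $C_\Sigma(B)$ is perfect of Euler characteristic zero, the
$\Lambda$-torsion of its $H^1$ is $\O$-free of rank $h^0_+(\Fi,U)$, and global
duality gives an exact sequence
\begin{multline*}
0\to\Sel(\Fi,A)^\vee\to H^2(C_\Sigma(B))\to
\bigoplus_{w}H^0(\Fiw,A/A_w^+)^\vee\\
\to H^0(\Fi,A)^\vee\to H^3(C_\Sigma(B))\to0,
\end{multline*}
with $w$ running over the finite places above $\Sigma$. Thus
$H^2(B)=\Sel(\Fi,A)^\vee\otimes R$, and the Selmer group is cotorsion exactly
when $H^2(B)$ has finite length. In that case $H^1(B)=0$. Moreover the alternating
product of the characteristic power series of the cohomology of $C_\Sigma(B)$ has
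invariants $\mu(B)=\mu(\Fi,A)$ and
\begin{equation}\label{eq:lS}
\lambda_\Sigma(B)=\lo(\Fi,V)+\sum_{w\mid\Sigma,\ w\nmid p\infty}h^0(\Fiw,V).
\end{equation}

\subsection{Lattices}

Until the end of Section~\ref{sec:conv} we assume that $\Sel(\Fi,A)$ is cotorsion.
Then $s(V)$ is the infimum of $\ord a$ over the relations $aH^2(B')=0$, with $B'$
a lattice in some $U\otimes_KK'$. It does not change when $K$ is enlarged.

\begin{lemma}\label{lem:gap}
If $s(V)<\ord\pi/\dim V$, then some lattice in $V$ has $\mu$-invariant zero.
\end{lemma}

\begin{proof}
Choose $B'\subset U\otimes K'$ and $a$ with $aH^2(B')=0$ and
$\ord a<\ord\pi/\dim V$. We may regard $B'$ as a filtered $\O$-module without
changing its cohomology. The lattices $B_j=U\cap a^{-j}B'$ increase with $j$, and
$$\len_\O(B_j/B_0)\leq j\cdot\dim V\cdot\frac{\ord a}{\ord\pi}+O(1).$$
For large $j$ this is less than $j$, so $B_j=B_{j+1}$ for some $j$.

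The quotient $a^{-j-1}B'/B_{j+1}$ is torsion-free, and after inverting $p$ it is a
sum of copies of $U$. Its $H^1$ therefore vanishes by (H1), so $H^2(B_{j+1})$
embeds in $H^2(a^{-j-1}B')$. As $B_j=B_{j+1}$, this embedding factors through the
zero map $H^2(a^{-j}B')\to H^2(a^{-j-1}B')$. Hence $H^2(B_j)=0$.
\end{proof}

\subsection{Twists}\label{sec:tw}

Let $G$ be a finite $p$-group quotient of $G_\Sigma$ and let
$\rho:G\to\GL_t(\O)$. Call $\rho$ \emph{regular} if $H^2(B\otimes\rho)$ has finite
length, and in that case define
$$\delta(\rho)=\lambda_\Sigma(B\otimes\rho)-t\lambda_\Sigma(B),\qquad
\nu(\rho)=\mu(B\otimes\rho)-t\mu(B).$$
By \eqref{eq:lS} these do not depend on $\Sigma$, since $\rho$ is trivial over
$\Fiw$ when $w\nmid p$ is unramified. They do not depend on $B$ either. Indeed,
the quotient of two nested lattices has a filtration whose graded pieces $N$ are
killed by $\pi$, and $N\otimes\rho$ is an iterated extension of $t$ copies of $N$.

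\begin{lemma}\label{lem:matrix}
There is a square matrix $d$ over $R[G]$, whose augmentation $d_0$ is divisible
by $\pi$, with the following properties. The complex
$C_\Sigma(B\otimes\O[G])\otimes R$ is represented by $d$ in degrees $1$ and $2$,
compatibly with tensor product over $\O[G]$. A representation $\rho$ of rank $t$
is regular if and only if $\det\rho(d)\neq0$, and then $\delta(\rho)$ and
$\nu(\rho)$ are the $\lambda$- and $\mu$-invariants of
$\det\rho(d)/(\det d_0)^t$.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.6.5]{FK}, $C_\Sigma(B\otimes\O[G])$ is represented by a
bounded complex of finite free $\Lambda[G]$-modules, and its formation commutes
with change of coefficients. Fix bases. The ring $R[G]$ is local with residue
field $\KK$. After changes of basis $g_i$ over $R[G]$, the complex is therefore
the sum of a minimal complex and of complexes given by identity matrices. The
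terms of the minimal complex have ranks $\dim H^i(B/\pi)$, so by (H3) it is given
by one square matrix $d$.

The alternating product of the characteristic power series for $B\otimes\rho$ is
the determinant of the based complex, namely
$\pm\det\rho(d)\prod_i\det\rho(g_i)^{\pm1}$. As $\rho\bmod\pi$ is unipotent, each
$\det\rho(g_i)$ is a unit of $R$ congruent to the $t$-th power of its value at the
trivial representation. These factors thus contribute nothing to $\delta$ or
$\nu$.
\end{proof}

In particular $\delta$ and $\nu$ depend only on $\rho\otimes K$, and are
additive. Now let $L=F'\Fi$ be as in Section~\ref{sec:def}. Take $F_m$ as base
field and $G=\Gal(F'/F_m)$. By Shapiro's lemma and \eqref{eq:lS}, the group
$\Sel(L,A)$ is cotorsion if and only if $\O[G]$ is regular, and then
\begin{equation}\label{eq:defect}
\delta(\O[G])=\lo(L,V)-[L:\Fi]\cdot\lo(\Fi,V)-\sum_{w'\nmid p}m(L_{w'}/\Fiw,V).
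\end{equation}
We denote this number by $\delta(L)$. Similarly $\nu(\O[G])$ is $p^m$ times
$\mu(L,A)-[L:\Fi]\mu(\Fi,A)$.

\subsection{The transition formula}

\begin{theorem}\label{thm:pos}
Let $L/\Fi$ be a finite Galois $p$-extension with group $G$. Suppose that
$s(V)\cdot\dim\rho<1$ for every irreducible representation $\rho$ of $G$ over
$\Qp$. Then Kida's formula holds for $L$, and $\mu(L,A)=[L:\Fi]\cdot\mu(\Fi,A)$.
\end{theorem}

\begin{proof}
After enlarging $K$ and changing the lattice, we have $aH^2(B)=0$ with
$\ord a\cdot\dim\rho<1$ for all these $\rho$. Pass to the base field $F_m$ as
above. Write $d=d_0+d_1$, where $d_1$ has entries in $R\otimes I$ and $I$ is the
augmentation ideal of $\Zp[G]$. The cokernel of $d_0$ is $H^2(B)$, so
$ad_0^{-1}$ has entries in $R$.

Let $\rho:G\to\GL_t(\Zp)$ be irreducible over $\Qp$. Its reduction is unipotent,
so $\rho(I^t)\subseteq pM_t(\Zp)$. Hence $\rho(d_0^{-1}d_1)^t$ has entries in
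$pa^{-t}R\subseteq\pi R$. All eigenvalues of $\rho(d_0^{-1}d_1)$ thus have
positive valuation, and
$$\det\rho(d)/(\det d_0)^t=\det\bigl(1+\rho(d_0^{-1}d_1)\bigr)\in1+\pi R.$$
So $\rho$ is regular with $\delta(\rho)=\nu(\rho)=0$. Now sum over the
constituents of $\Qp[G]$.
\end{proof}

A non-trivial irreducible $\rho$ over $\Qp$ is faithful on a quotient $\bar G$ of
$G$, and a central element $z\in\bar G$ of order $p$ fixes no non-zero vector. Thus
$\rho$ occurs in the kernel of $1+z+\dots+z^{p-1}$ on $\Qp[\bar G]$, and
$\dim\rho\leq\varphi(\#\bar G)$. If $G$ is abelian then $\bar G$ is cyclic.
Theorem~\ref{thm:pos} therefore shows that (a) implies (b) in Theorem~\ref{mt1},
and gives the assertion there about $\mu$.

\section{Large exponents}\label{sec:conv}

In this section we fix $n\geq1$ with $s(V)\geq1/\varphi(p^n)$. We enlarge $K$ so
that it contains a root of unity $\zeta$ of order $p^n$, and write
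$\zeta-1=u\pi^e$ with $u\in\O^\times$. Thus $s(V)\geq\ord\pi^e$.

\subsection{An extremal lattice}

Choose a lattice $B\subset U$ for which the length of $\pi^eH^2(B)$ is as small
as possible. Put $H=H^2(B)$ and $M=B/\pi$, so that $H^1(M)=H[\pi]$ and
$H^2(M)=H/\pi$. Define
$$W^1=H[\pi]\cap\pi^{e-1}H,\qquad W^2=\pi^{e-1}H/\pi^eH,$$
and let $\beta:W^1\to W^2$ be the natural map. These are $\KK$-vector spaces of
the same dimension $h$. We view $W^1$ as a subspace of $H^1(M)$, and $W^2$ as a
quotient of $H^2(M)$ by means of $\pi^{e-1}$. If $\beta$ is bijective, then
$\pi^eH=0$, $W^1=W^2$ and $\beta$ is the identity.

For a $k[G_F]$-submodule $N\subseteq M$, let $W^1(N)=W^1\cap H^1(N)$ and let
$W^2(N)$ be the image of $H^2(N)$ in $W^2$.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[(a)] For every submodule $N$ and every subspace $Z\subseteq W^1(N)$, we have
$\dim(\beta Z+W^2(N))\geq\dim Z$.
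\item[(b)] If $\beta$ is bijective, there is no sequence of submodules
$M=N_0,N_1,\dots,N_r=0$ with $W^2(N_i)\subseteq W^1(N_{i+1})$ for all $i<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_N\subseteq B$ be the preimage of $N$. The inclusion and multiplication by
$\pi$ induce maps $i_N:H^2(B_N)\to H$ and $j_N:H\to H^2(B_N)$ with $j_Ni_N=\pi$.
By the long exact sequences, $\ker j_N=H^1(N)$, and the image of $i_N$ is the
preimage in $H$ of the image of $H^2(N)$ in $H/\pi$. Hence
$J=\pi^{e-1}i_NH^2(B_N)$ contains $\pi^eH$, and
$$J/\pi^eH=W^2(N),\qquad J\cap\ker j_N=W^1(N)\cap\beta^{-1}W^2(N).$$
Since $j_NJ=\pi^eH^2(B_N)$, we obtain
$$\len\pi^eH^2(B_N)-\len\pi^eH=\dim W^2(N)-
\dim\bigl(W^1(N)\cap\beta^{-1}W^2(N)\bigr).$$
The left side is non-negative. So the kernel of $Z\to W^2/W^2(N)$ has dimension
at most $\dim W^2(N)$, which is (a).

Given a sequence as in (b), put $B_i=B_{N_i}$. The map $\pi^e:B_i\to B_{i+1}$
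induces $j_{N_{i+1}}\pi^{e-1}i_{N_i}=0$ on $H^2$. Adjoin to $\O$ an element $b$ with
$b^r=\pi$, and let $B'$ be the lattice $\sum_{i<r}b^{-i}B_i$ over $\O[b]$. It also
contains $b^{-r}B_r=B_0$. Multiplication by $\pi^e/b$ maps $b^{-i}B_i$ to
$b^{-i-1}B_{i+1}$, and this map is zero on $H^2$. By (H2), $\pi^e/b$ kills
$H^2(B')$. This contradicts $s(V)\geq\ord\pi^e$.
\end{proof}

\subsection{Bockstein maps}

Call a continuous homomorphism $c:G_F\to\Z/p^n$ \emph{admissible} if it vanishes
on $G_v$ for all $v\mid p$, and let $\bar c$ be its reduction modulo $p$. The twist
of $M$ by $1+\epsilon\bar c$, where $\epsilon^2=0$, is an extension of $M$ by $M$.
Let $\partial_c:H^1(M)\to H^2(M)$ be the connecting map. Up to a universal sign, it
sends a class with global cocycle $x$ to the class of $(\bar c\cup x,0)$. Let
$$D(c):W^1\to W^2$$
be the map induced by $u\partial_c$. It is additive in $c$. Fix bases of $W^1$ and
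$W^2$, and put $P(D)=\det(\beta+D)$.

\begin{lemma}\label{lem:twist}
There is a constant $C$ with the following property. If $c$ is admissible and
$P(D(c))\neq0$, then the character $\zeta^c$ is regular,
$H^2(B\otimes\zeta^c)\cong H/\pi^eH$, and
$$\delta(\zeta^c)=\val P(D(c))+C.$$
\end{lemma}

\begin{proof}
Take a $p$-group $G$ through which $c$ factors, and take $d=\sum_gd_gg$ as in
Lemma~\ref{lem:matrix}. Changing bases over $R$, we may assume that its
augmentation is $d_0=\diag(\pi^{a_i})$. Then
$$\zeta^c(d)\equiv d_0+u\pi^e\sum_g\bar c(g)d_g\pmod{\pi^{e+1}},$$
and $\sum_g\bar c(g)d_g$ reduces to the matrix of $\partial_c$. The indices with
$a_i\geq e$ give bases of $W^1$ and $W^2$, in which $\beta$ is the reduction of
$\diag(\pi^{a_i-e})$.

Write $\zeta^c(d)=\diag(\pi^{\min(a_i,e)})\cdot d'$. The matrix $d'$ is integral.
Modulo $\pi$, its rows with $a_i<e$ are those of the identity matrix, and the
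complementary diagonal block is $\beta+D(c)$. Hence $d'$ is invertible, the
cokernel of $\zeta^c(d)$ is isomorphic to $H/\pi^eH$, and
$\lambda(\det\zeta^c(d))=\val\det(\beta+D(c))$ in these bases. Applying this to two
homomorphisms $c,c'$ with a common $G$ gives
$\delta(\zeta^c)-\delta(\zeta^{c'})=\val P(D(c))-\val P(D(c'))$.
\end{proof}

The proof did not use the extremality of $B$, so the lemma also holds over each
$F_m$. There $W^1$, $W^2$ and $\beta$ are the same as over $F$, but they are viewed
over the fraction field $\KK_m$ of $k[[\Gamma_m]]$, and $P$ is a determinant over
$\KK_m$.

\subsection{Values of cocycles}\label{sec:val}

We now describe the space in which the maps $D(c)$ will lie. Write
$M_\KK=M\otimes_k\KK(\kappa)$. By (H1), $W^1$ is a subspace of $H^1(G_S,M_\KK)$. By
(H2) and Poitou--Tate duality, $(W^2)^*$ is a subspace of $H^1(G_S,M_\KK^*(1))$.
Let $\tilde F/F$ be a finite Galois extension over which $M$ and $\mu_p$ become
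trivial, and let $\GG$ be the absolute Galois group of $\tilde F\Fi$.

Let $\mathcal{P}$ be a $\KK[G_F]$-subquotient of a sum of copies of $M_\KK$, or of a
sum of copies of $M_\KK^*(1)$. A non-trivial element of the central subgroup
$\Gal(\tilde F\Fi/\tilde F)$ of $\Gal(\tilde F\Fi/F)$ acts on $\mathcal{P}$ by a
scalar other than $1$. Therefore
\begin{equation}\label{eq:inj}
H^1(G_S,\mathcal{P})\to\Hom(\GG,\mathcal{P})\quad\text{is injective.}
\end{equation}

Fix a generator of $\mu_p$. For $g\in\GG$ define $\KK$-linear maps
$$X(g):W^1\to M_\KK,\qquad Y(g):M_\KK\to W^2$$
by $X(g)x=x(g)$ and $\langle y,Y(g)z\rangle=y(g)(z)$ for $y\in(W^2)^*$. They are
additive in $g$. If $\omega$ is the mod $p$ cyclotomic character and
$\sigma\in G_F$, then
\begin{equation}\label{eq:conj}
X(\sigma g\sigma^{-1})=\sigma\circ X(g),\qquad
Y(\sigma g\sigma^{-1})=\omega(\sigma)\,Y(g)\circ\sigma^{-1}.
\end{equation}
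The space $W^1(N)$ is the kernel of $W^1\to H^1(G_S,(M/N)_\KK)$, and the
annihilator of $W^2(N)$ is the kernel of $(W^2)^*\to H^1(G_S,N_\KK^*(1))$. So
\eqref{eq:inj} gives
\begin{equation}\label{eq:WN}
W^1(N)=\{x: X(g)x\in N_\KK\text{ for all }g\},\qquad W^2(N)=\sum_gY(g)N_\KK.
\end{equation}

Let $\pr_m:\KK\to\KK_m$ be the $\KK_m$-linear map which fixes the elements of
$\Gamma_m$ and kills the other elements of $\Gamma$. The Shapiro isomorphism is
restriction followed by $\pr_m$. Hence over $F_m$ the two maps above become
$X_m(g)=(1\otimes\pr_m)X(g)$ and $Y_m(g)=Y(g)|_{M\otimes\KK_m}$. Define
$$\DD_m=\sum_{g,g'\in\GG}\KK_m\cdot Y_m(g')X_m(g)\subseteq\Hom_{\KK_m}(W^1,W^2).$$
Conjugating $g$ and $g'$ simultaneously in \eqref{eq:conj} shows that
$\gamma\DD_m\gamma^{-1}=\DD_m$ for $\gamma\in\Gamma$.

Let $F_{m_0}=\tilde F\cap\Fi$ and $m\geq m'\geq m_0$. Each element of
$\Gamma_{m'}$ is $\kappa(\sigma)$ for some $\sigma$ fixing $\tilde F$, and the maps
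$\gamma\pr_m\gamma'$ with $\gamma,\gamma'\in\Gamma_{m'}$ span
$\End_{\KK_m}(\KK_{m'})$. Conjugating $g$ and $g'$ separately, we find that
\begin{equation}\label{eq:span}
\DD_m\text{ is spanned by the maps }Y_{m'}(g')(1\otimes\psi)X_{m'}(g),\quad
\psi\in\End_{\KK_m}(\KK_{m'}).
\end{equation}
In particular $\DD_{m'}\subseteq\DD_m$.

We need the following result on non-commutative rank. It combines
\cite[Theorem 1]{FR} with \cite[Proposition 1.12 and Theorem 1.8]{DM}.

\begin{theorem}\label{thm:nc}
Let $\mathcal{B}$ be a linear space of $h\times h$ matrices over an infinite
field, and suppose that $\dim\mathcal{B}Z\geq\dim Z$ for every subspace $Z$. Then
$\mathcal{B}\otimes M_q$ contains an invertible matrix for every $q\geq h$.
\end{theorem}

\begin{proposition}\label{prop:nonconst}
For all large $m$, the polynomial function $\det_{\KK_m}(\beta+D)$ is not constant
on $\DD_m$.
\end{proposition}

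\begin{proof}
For a $\KK$-subspace $Z\subseteq W^1$, let $N(Z)$ be the smallest $k$-subspace
of $M$ whose $\KK$-span contains $\mathcal{N}=\sum_gX(g)Z$. It is $G_F$-stable by
\eqref{eq:conj}, and $Z\subseteq W^1(N(Z))$.

\emph{Step 1: for fixed $Z$ and large $m$, we have $\DD_mZ=W^2(N(Z))$.}
The $\KK$-span of $(1\otimes\pr_m)\mathcal{N}$ is the smallest subspace of $M_\KK$
which contains $\mathcal{N}$ and is defined over $\KK_m$. These spans increase with
$m$. Their final value is defined over $\bigcap_m\KK_m=k$, so it is $N(Z)_\KK$.
Also $\DD_mZ$ is stable under $\Gamma$, and so is a $\KK$-subspace. Now use
\eqref{eq:WN}.

\emph{Step 2: for large $m$, every $\KK_m$-subspace $Z\subseteq W^1$ satisfies
$\dim(\beta Z+\DD_mZ)\geq\dim Z$.} Put
$$f_m(Z)=p^{-m}\bigl(\dim_{\KK_m}Z-\dim_{\KK_m}(\beta Z+\DD_mZ)\bigr).$$
Since $f_m(Z+Z')+f_m(Z\cap Z')\geq f_m(Z)+f_m(Z')$, there is a largest subspace
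$Z_m$ at which $f_m$ attains its maximum. It is $\Gamma$-stable, hence a
$\KK$-subspace. On $\KK$-subspaces $f_m$ takes integer values, and
$f_{m+1}\leq f_m$ for $m\geq m_0$. So the maxima, being non-negative, are eventually
constant. From then on $Z_{m+1}$ also maximizes $f_m$, so
$Z_{m+1}\subseteq Z_m$. Thus $Z_m$ is eventually a fixed subspace $Z$. By Step 1
and Lemma~\ref{lem:ext}(a), $f_m(Z)\leq0$ for large $m$.

\emph{Step 3: if $\beta$ is the identity, then for large $m$ the algebra generated
by $\DD_m$ is not nilpotent.} Otherwise it is nilpotent for all $m\geq m_0$. Put
$Z^0=W^1$ and $Z^{i+1}=W^2(N(Z^i))$. By Step 1 we have $Z^i=\DD_m^iW^1$ for
$i\leq h$ and large $m$. These $\KK$-subspaces decrease strictly until they reach
zero, so $Z^h=0$. The modules $N_0=M$ and $N_{i+1}=N(Z^i)$ then contradict
Lemma~\ref{lem:ext}(b).

\emph{Step 4.} Fix $m'\geq m_0$ for which Steps 2 and 3 apply. We will not use the
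extremality of $B$ again in this proof, so we may take $F_{m'}$ as base field and
assume $m'=0$. Choose finitely many $X_i=X(g_i)$ and $Y_i=Y(g_i')$ such that the
$Y_iX_i$ span $\DD_0$. We claim that for large $q$ the polynomial
\begin{equation}\label{eq:blow}
\det\Bigl(\beta\otimes1+\sum_iY_iX_i\otimes\psi_i\Bigr),\qquad\psi_i\in M_q(\KK),
\end{equation}
is not constant.

Suppose that $\beta$ is singular, so that \eqref{eq:blow} vanishes at the origin.
By Step 2 and Theorem~\ref{thm:nc}, some
$\beta\otimes\psi_0+\sum Y_iX_i\otimes\psi_i$ is invertible. We may take $\psi_0$
invertible, by Zariski density, and then multiply by $1\otimes\psi_0^{-1}$. Suppose
instead that $\beta$ is the identity. A semigroup of nilpotent matrices is
triangularizable by Levitzki's theorem, so by Step 3 some product $D_1\cdots D_r$ of
elements of $\DD_0$ is not nilpotent. Let $q\geq r$ and let $E_{ij}$ be the matrix
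units. Then $D=\sum_iD_i\otimes E_{i,i+1}$, with indices modulo $r$, is not
nilpotent, and $\det(1+zD)$ depends on $z$. This proves the claim.

Now let $q=p^m$ be large, and suppose that $\det_{\KK_m}(\beta+D)$ is constant on
$\DD_m$. By \eqref{eq:span},
\begin{equation}\label{eq:twblow}
\det\nolimits_{\KK_m}\Bigl(\beta+\sum_iY_i(1\otimes\psi_i)X_i\Bigr)
\end{equation}
is a constant polynomial in the $\psi_i\in\End_{\KK_m}(\KK)$. Write $\beta$, $X_i$
and $Y_i$ as matrices over $\KK$, and extend scalars from $\KK_m$ to $\KK$. The
$\psi_i$ now range over $M_q(\KK)$. The extension $\KK/\KK_m$ is simple and purely
inseparable, so $\KK\otimes_{\KK_m}\KK=\KK[\eta]/(\eta^q)$. In the basis
$1,\eta,\dots,\eta^{q-1}$, each matrix entry $a\in\KK$ becomes a lower triangular
$q\times q$ block with all diagonal entries equal to $a$.

Conjugate all these blocks by $\diag(1,z,\dots,z^{q-1})$, where $z\neq0$. This
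amounts to a change of the variables $\psi_i$, so \eqref{eq:twblow} keeps its
constant value. The conjugated blocks are polynomials in $z$, and at $z=0$ they
are the scalar matrices $a$. Setting $z=0$ shows that \eqref{eq:blow} is constant,
a contradiction.
\end{proof}

\subsection{Auxiliary primes}

In this subsection the base field may be any of the $F_m$. We drop the index $m$
from the notation.

\begin{proposition}\label{prop:primes}
There are a Zariski dense subset $\EE\subseteq\DD$ and a sequence $t_j\to0$ in
$\KK^\times$ with the following property. For each non-zero $D_*\in\EE$ there are
admissible $c_j$ with $D(c_j)\in\DD$ and
$$t_jD(c_j)\to D_*.$$
Each $c_j$ is ramified somewhere, and is surjective on inertia wherever it is
ramified. It can be chosen unramified at any prescribed finite set of places,
which may depend on $j$.
\end{proposition}

\begin{proof}
Let $\XX\subseteq\Hom(W^1,M_\KK)$ and $\YY\subseteq\Hom(M_\KK,W^2)(1)$ be the
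$\KK$-spans of the $X(g)$ and of the $Y(g)$. The inclusions of $W^1$ and $(W^2)^*$
in global cohomology define tautological classes with coefficients in these two
$\Hom$ spaces. By \eqref{eq:inj}, $\XX$ and $\YY$ are the smallest submodules from
which the classes come. Hence they do not depend on $\tilde F$, and $X$ and $Y$
extend to continuous cocycles on $G_S$ with values in them. Fix stable
$k[[\Gamma]]$-lattices $\XX^\circ$ and $\YY^\circ$ containing the values of these
cocycles. Their products span a lattice $\DD^\circ\subset\DD$, and composition is
an equivariant pairing $\XX^\circ\times\YY^\circ\to\DD^\circ(1)$.

Enlarge $S$ until the ring $\O_{F,S}$ of $S$-integers is principal. Take
$\tilde F$ to be generated by the splitting field of $M$ and all $p^n$-th roots of
$S$-units. Let $\ell\notin S$ be a prime which splits completely in $\tilde F$. By
class field theory, the maximal abelian extension of $F$ which is split at $S$,
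tame at $\ell$ and unramified elsewhere is totally ramified at $\ell$, with group
$(\O_F/\ell)^\times/\O_{F,S}^\times$. This group is cyclic of order divisible by
$p^n$. We thus obtain $c_\ell:G_F\to\Z/p^n$, trivial at $S$, ramified only at
$\ell$, and surjective on inertia there. Scale it so that
$\inv_\ell(\bar c_\ell\cup\xi)=\xi(\Fr_\ell)$ for unramified
$\xi\in H^1(F_\ell,\mu_p)$, where $\mu_p=\Fp$ by our choice of generator.

Put $t_\ell=\kappa(\Fr_\ell)^{-1}-1\neq0$. We claim that
$t_\ell D(c_\ell)\in\DD^\circ$ and that
\begin{equation}\label{eq:res}
t_\ell D(c_\ell)\equiv\varepsilon\,Y(\Fr_\ell)X(\Fr_\ell)\pmod{t_\ell\DD^\circ},
\end{equation}
where $\varepsilon=\pm u\bmod\pi$ is independent of $\ell$.

Take $\Sigma=S\cup\{\ell\}$. The cocycle $\bar c_\ell\cup X$ vanishes identically on
$G_v$ for $v\in S$. It therefore defines a class $\mathbf{x}$ of degree $2$, with
coefficients in $\XX^\circ$ and compact support at $S$. The group $G_\ell$ acts on
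$\YY^\circ$ through $\kappa^{-1}$ and $Y$ is unramified at $\ell$, so
$t_\ell Y|_{G_\ell}$ is the coboundary of $Y(\Fr_\ell)$. The pair
$(t_\ell Y,Y(\Fr_\ell))$ therefore defines a class $\mathbf{y}$ of degree $1$, with
coefficients in $\YY^\circ$ and compact support at $\ell$. Consider
$$\mathbf{x}\cup\mathbf{y}\in H_c^3(G_\Sigma,\DD^\circ(1))=\DD^\circ.$$
Over $\KK$ the local cohomology at $\ell$ vanishes, so this is the Poitou--Tate
pairing of $\bar c_\ell\cup X$ with $t_\ell Y$. By the definitions of $X$ and $Y$ it
equals $\pm u^{-1}t_\ell D(c_\ell)$. Modulo $t_\ell$, on the other hand,
$\mathbf{y}$ is the boundary of the local class
$Y(\Fr_\ell)\in H^0(G_\ell,\YY^\circ/t_\ell)$, and $X|_{G_\ell}$ is an unramified
homomorphism. Hence
$$\mathbf{x}\cup\mathbf{y}\equiv
\pm\inv_\ell\bigl(\bar c_\ell\cup X\cup Y(\Fr_\ell)\bigr)
=\pm Y(\Fr_\ell)X(\Fr_\ell).$$
The signs are universal, and \eqref{eq:res} follows.

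Let $\EE$ be the additive group generated by the $\varepsilon Y(g)X(g)$ with
$g\in\GG$. We show that it is Zariski dense. Choose $\sigma\in G_S$ which fixes
$\tilde F$, generates a pro-$p$ group, and has $\gamma=\kappa(\sigma)\neq1$. For
$a\in\Fp[z,z^{-1}]$ and $g\in\GG$, formula \eqref{eq:conj} provides $g^a\in\GG$ with
$X(g^a)=a(\gamma)X(g)$ and $Y(g^a)=a(\gamma^{-1})Y(g)$. Polarizing, we see that
$\varepsilon^{-1}\EE$ contains
$$a(\gamma^{-1})\,Y(g)X(g')+a(\gamma)\,Y(g')X(g)$$
for all $g,g'$. Take $a=b_1+b_2z$ with $b_1,b_2\in\Fp[z+z^{-1}]$. As $\gamma$ is
transcendental over $\Fp$, the resulting pairs $(a(\gamma^{-1}),a(\gamma))$ are
Zariski dense in $\KK^2$. The Zariski closure of $\EE$ is thus a group containing
each line $\KK\cdot Y(g)X(g')$, so it is $\DD$.

Finally put $t_j=\gamma^{-p^j}-1$, and write
$D_*=\varepsilon\sum_{i=1}^rY(g_i)X(g_i)$. By the Chebotarev theorem there are
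distinct primes $\ell_{1j},\dots,\ell_{rj}$, split in $\tilde F$ and outside any
given finite set, with Frobenius elements as close as we like to
$g_1\sigma^{p^j},\dots,g_r\sigma^{p^j}$. We can therefore arrange that
$\Fr_{\ell_{ij}}\to g_i$ in $G_S$ and $t_{\ell_{ij}}/t_j\to1$ as $j\to\infty$. By
\eqref{eq:res}, the homomorphisms $c_j=\sum_ic_{\ell_{ij}}$ have the required
properties.
\end{proof}

\subsection{Failure of the transition formula}\label{sec:fail}

Choose $m$ as in Proposition~\ref{prop:nonconst}, and work over $F_m$. The
restriction of $P$ to $\DD_m$ has degree $r\geq1$. Let $P_r$ be its homogeneous
part of degree $r$. If $D_j\in\DD_m$ and $t_jD_j$ tends to a limit $D_*$ with
$P_r(D_*)\neq0$, then $t_j^rP(D_j)\to P_r(D_*)$. When $D_j=D(c_j)$,
Lemma~\ref{lem:twist} therefore shows that $\zeta^{c_j}$ is regular for large $j$,
and that
\begin{equation}\label{eq:asym}
\delta(\zeta^{c_j})=-r\val t_j+O(1),\qquad
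H^2(B\otimes\zeta^{c_j})\cong H/\pi^eH.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mt1}]
We have shown that (a) implies (b), and clearly (b) implies (c) and (c) implies
(d). Suppose that (a) fails. Since (d) for $n$ implies (d) for smaller integers, we
may assume that $n$ is minimal.

Choose $D_*\in\EE$ with $P_r(D_*)\neq0$, and take $c_j$ as in
Proposition~\ref{prop:primes}. The extension $L(c_j)$ of $\Fi$ cut out by $c_j$ is
cyclic of degree $p^n$ and split above $p$. By the minimality of $n$, its subfield
of index $p$ satisfies Kida's formula. The remaining characters are the
$\zeta^{ac_j}$ with $p\nmid a$, and \eqref{eq:asym} applies to each of them because
$P_r(aD_*)\neq0$. So for large $j$ the Selmer group over $L(c_j)$ is cotorsion, and
\begin{equation}\label{eq:total}
\delta(L(c_j))=-\varphi(p^n)\,r\val t_j+O(1).
\end{equation}
This tends to $-\infty$, which proves the last assertion of the theorem.

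Now choose $p+1$ such sequences $c_j^{(0)},\dots,c_j^{(p)}$ for the same $D_*$,
with disjoint sets of ramified primes for each $j$. Their sum $c_j'$ satisfies
$t_jD(c_j')\to(p+1)D_*=D_*$, so \eqref{eq:total} holds for it too. Unramified
characters of $p$-power order are trivial over $\Fiw$ when $w\nmid p$. Hence at a
place where $c_j^{(i)}$ ramifies, $L(c_j')$ and $L(c_j^{(i)})$ are both totally
ramified and have the same completion. If (d) held, we would get
$$\delta(L(c_j'))=\sum_{i=0}^p\delta(L(c_j^{(i)})).$$
For large $j$ this contradicts \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
If (a) holds then $s(V)=0$, and Theorem~\ref{thm:pos} gives (b) and (c). Suppose
that (a) fails. By Lemma~\ref{lem:gap} we can choose $n$ with
$s(V)>1/\varphi(p^n)$, so that $\pi^eH\neq0$. It remains to produce extensions which
are Galois over $F$ itself. Take $m$ so large that, in addition, $\Fi/F_m$ is
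totally ramified above $p$.

The finite ring $\mathcal{A}=(\Z/p^n)[\Gal(F_m/F)]$ is local; let $\mathfrak{m}$
be its maximal ideal. It acts on the admissible homomorphisms of $G_{F_m}$. It
also acts linearly on $\DD_m$, through conjugation by $\Gamma$, and
$D(\alpha c)=\alpha\cdot D(c)$ by transport of structure. For each of the finitely
many units $\alpha$, the polynomial $D\mapsto P_r(\alpha\cdot D)$ is non-zero.
Choose $D_*\in\EE$ at which none of them vanishes, and take the corresponding
$c_j$. By \eqref{eq:asym}, for large $j$ and every unit $\alpha$ the character
$\zeta^{\alpha c_j}$ is regular, with $\delta<0$ and $\nu<0$.

Let $F'$ and $F''$ be the extensions of $F_m$ cut out by $\mathcal{A}c_j$ and
$\mathfrak{m}c_j$. They are Galois $p$-extensions of $F$. Over $F_m$ they are split
above $p$, and hence linearly disjoint from $\Fi$. The complement of
$\mathfrak{m}c_j$ in $\mathcal{A}c_j$ is non-empty and consists of elements
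$\alpha c_j$ with $\alpha$ a unit. By the additivity of $\delta$ and $\nu$,
statement (b) cannot hold for both $F'$ and $F''$, and neither can (c).
\end{proof}

\section{Applications and examples}

\subsection{The residually irreducible case}\label{sec:irr}

When there is essentially one lattice, there is no need to go up the cyclotomic
tower.

\begin{corollary}\label{cor:irr}
Assume that $T/\pi$ is absolutely irreducible and that $\Sel(\Fi,A)$ is cotorsion.
Let $a\geq0$ be minimal such that $\pi^a\Sel(\Fi,A)$ is cofinitely generated over
$\O$. Then $s(V)=\ord\pi^a$. Moreover, Kida's formula holds for $\Fi'/\Fi$ for all
cyclic $F'/F$ of degree dividing $p^n$ and split above $p$ if and only if
$\ord\pi^a<1/\varphi(p^n)$.
\end{corollary}

\begin{proof}
Over any $K'$ all lattices are homothetic, which gives the value of $s(V)$. Suppose
that $s(V)\geq1/\varphi(p^n)$, so that $W^1\neq0$. Since $M_\KK$ is absolutely
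irreducible, the submodule $\XX$ of $\Hom(W^1,M_\KK)$ consists of all maps vanishing
on some subspace of $W^1$. That subspace is zero by \eqref{eq:inj}. In the same way
$\YY=\Hom(M_\KK,W^2)(1)$. Hence $\DD_0=\Hom(W^1,W^2)$, on which $P$ is not constant,
and the proof of Theorem~\ref{mt1} applies with $m=0$.
\end{proof}

Let $f$ be a $p$-ordinary newform of weight at least two with absolutely
irreducible residual representation. Its Selmer group over $\Q_\infty$ is cotorsion
by Kato \cite{Kato}. Corollary~\ref{cor:irr} shows that its algebraic
$\mu$-invariant vanishes if and only if Kida's formula holds in all cyclic
$p$-extensions of $\Q$. If the coefficient field is unramified over $\Qp$, the
extensions of degree $p$ suffice.

\subsection{Elliptic curves}\label{sec:ell}

Let $E/F$ be an elliptic curve with good ordinary reduction above $p$ and with
cotorsion Selmer group. Take $V=U=V_pE$, filtered by the formal groups. Then
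$\lo=\lambda$, and \eqref{eq:kida} is the formula of \cite{HM}. By
Lemma~\ref{lem:gap}, either some isogenous curve has $\mu=0$, or
$s(V)\geq1/2\geq1/(p-1)$. So the formula holds for all cyclic extensions of $\Fi$
of degree $p$ exactly when some curve $F$-isogenous to $E$ has $\mu=0$.

The following examples are in the spirit of \cite{Drinen}. We give the
construction because we need their Selmer groups to be provably cotorsion.

\begin{theorem}\label{thm:ex}
For every odd prime $p$ there are a CM field $F$ in which $p$ splits completely and
an elliptic curve over $F$, with good ordinary reduction above $p$, such that its
Selmer group over $\Fi$ is cotorsion and every $F$-isogenous curve has $\mu>0$.
\end{theorem}

\begin{proof}
Choose $\ell\in\{3,5\}$ different from $p$, and a real quadratic field $F^\flat$ in
which $p=\mathfrak{p}\mathfrak{p}'$ splits. Consider elliptic curves $E$ with a
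subgroup $\Phi$ of order $p$, subject to the following local conditions.
\begin{itemize}
\item At $\mathfrak{p}$ and $\mathfrak{p}'$ the reduction is good and ordinary. The
subgroup $\Phi$ lies in the formal group at $\mathfrak{p}$ but not at
$\mathfrak{p}'$.
\item At a prime $\mathfrak{q}\nmid p\ell$, the curve is a Tate curve and the
valuation of $j(E)$ is prime to $\ell$.
\item At another prime $\mathfrak{q}'\nmid p\ell$ the reduction is good, and the
characteristic polynomial of Frobenius is irreducible modulo $\ell$.
\end{itemize}
Each condition can be met over the corresponding completion. For $\mathfrak{p}'$,
use the dual of an isogeny which works at $\mathfrak{p}$. For $\mathfrak{q}'$, take
a large split prime $q\equiv-1\pmod p$. By Deuring's theorem we can choose the
trace of Frobenius to be divisible by $p$ and to have any given residue modulo
$\ell$.

Away from $j=0,1728$, the points of $Y_0(p)$ correspond to pairs $(E,\Phi)$ up to
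quadratic twist, and our conditions define non-empty open sets of local points.
There are also real points. Given such open sets at finitely many places, on a
smooth geometrically connected variety, Moret-Bailly's theorem \cite{MB} provides a
finite extension in which these places split completely, and a point over it lying
in the open sets at all places above them. After a quadratic twist, we obtain a
totally real field $F^+\supseteq F^\flat$, split above $p$, $\mathfrak{q}$ and
$\mathfrak{q}'$, and a pair $(E,\Phi)$ over $F^+$ satisfying the conditions.

The image of Galois on $E[\ell]$ is irreducible and contains a transvection, so it
contains $\SL_2(\mathbf{F}_\ell)$. Thus $E[\ell]$ is absolutely irreducible over
$F^+(\mu_\ell)$, and $E$ is modular by \cite[Theorem 3]{FLS}.

Put $\Psi=E[p]/\Phi$. We choose quadratic characters $\eta_1$ and $\eta_2$ of
$G_{F^+}$, trivial above $p$ and unramified above $\mathfrak{q}$, such that
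$\Phi\otimes\eta_1$ and $\Psi\otimes\eta_2$ are totally odd. The root number of a
quadratic twist of $E$ depends only on the components of the character at the
infinite and bad places. It changes sign if we change the unramified component at
one place above $\mathfrak{q}$, so we may take both root numbers to be $+1$. By
\cite[Theorem B]{FH} we may then assume, keeping these local components, that both
central values $L(E\otimes\eta_i,1)$ are non-zero. The twists are modular and have a
place of multiplicative reduction, so their Mordell--Weil and Tate--Shafarevich
groups are finite \cite[Theorem A]{Zhang}.

The character $\eta_1\eta_2$ is totally odd and cuts out a CM field $F$ split above
$p$. Let $E_1$ be the common base change of the two twists to $F$. Its
$p^\infty$-Selmer group over $F$ is finite, so its Selmer group over $\Fi$ is
cotorsion by Mazur's control theorem \cite{Mazur}.

Let $B$ be any lattice in $V_pE_1$. Then $B/p$ contains a stable line $N$ whose
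character is the restriction of $\theta=\Phi\otimes\eta_1$ or of
$\theta=\Psi\otimes\eta_2$. For $v\mid p$ we have $F_v=\Qp$, so $N_v^+=N$ if
$\theta$ is ramified at $v$ and $N_v^+=0$ otherwise. Filter $\theta$ over $F^+$ by
the same rule. By Shapiro's lemma $H^1(\theta)$ is a direct summand of $H^1(N)$.
As $\theta$ is totally odd, (H3) gives
$$\dim H^1(\theta)\geq\#\{v\mid p:\theta\text{ is ramified at }v\}.$$
This is positive, because $\Phi$ is ramified above $\mathfrak{p}$ and $\Psi$ is
ramified above $\mathfrak{p}'$. Since $H^1(N)\subseteq H^1(B/p)=H^2(B)[p]$, we
conclude that $\mu(B)>0$.
\end{proof}

This curve satisfies hypotheses (1)--(5) of \cite{PW} over every layer $F_m$.
Indeed, at each place above $p$ one of the two characters in $E_1[p]$ is ramified
and the other is not, and each of them is ramified at some such place. The proof of
Theorem~\ref{mt1} gives cyclic extensions of some $F_m$, of degree $p$ and split
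above $p$, in which Kida's formula fails. So the hypothesis $\mu=0$ cannot simply
be deleted from the main theorem of \cite{PW}, even if both Selmer groups are
assumed to be cotorsion.

\subsection{The thresholds are attained}\label{sec:sharp}

Let $V$ be as in Theorem~\ref{thm:ex} and let $n\geq1$. Since $s(V)\geq1/2$,
Section~\ref{sec:fail} gives a character $\chi$ of some $G_{F_m}$, of order $p^n$,
and a lattice $B$ such that $\zeta-1$ kills $H^2(B\otimes\chi)$. Thus the
representation $V_n=V\otimes\chi^{-1}$ of $G_{F_m}$ has cotorsion Selmer group, and
$s(V_n)\leq1/\varphi(p^n)$.

Equality holds. Otherwise $aH^2(B'\otimes\chi)=0$ for some $G_{F_m}$-stable lattice
$B'$ and some $a$ with $\ord a<\ord(\zeta-1)$. The modules $H^2(B')$ and
$H^2(B'\otimes\chi)$ agree modulo $\zeta-1$, so $aH^2(B')=0$ by Nakayama's lemma. By
(H2), $a$ also kills $H^2$ of the sum of the $G_F$-translates of $B'$. This
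contradicts $s(V)\geq1/2$.

Every lattice in $V_n$ therefore has positive $\mu$-invariant. By
Theorem~\ref{mt1}, Kida's formula for $V_n$ holds in every Galois extension of
$\Fi$ of degree dividing $p^{n-1}$, and fails in some cyclic extensions of degree
$p^n$.

\end{document}
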